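# Central Limit Theorems for Mixing Sequences under Sublinear Expectations and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove central limit theorems for stationary $\alpha$-mixing sequences on a sublinear expectation space, under a moment of order greater than two. The averages of such a sequence are known to converge to the maximal distribution on a compact convex set $\Gamma_*$. When $\Gamma_*$ is a point, we show that the normalized sums converge to a $G$-normal distribution at a polynomial rate. In the presence of mean-uncertainty, we determine the fluctuations at every vertex of $\Gamma_*$, in particular at the upper and lower long-run means of a real sequence. The limit is a $G$-normal vector plus a maximally distributed element of the tangent cone. This result uses a conditional form of mixing, and a bounded $1$-dependent example shows that it fails without it. As an application, we obtain the central limit theorem for time averages of dissipative $G$-SDEs.

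**MSC2020 subject classifications:** Primary 60F05, 60G65; secondary 37A25, 60F17, 60H10

## 1 Introduction

The central limit theorem (CLT) turns the law of large numbers into a tool for inference, since it gives the size and the shape of the error. Its extension to dependent data by Rosenblatt [15], Ibragimov [10] and Gordin [4] is a main reason for the use of mixing conditions in classical probability.

When the probability itself is uncertain, the corresponding theory is that of sublinear expectations. Peng's CLT [14] treats independent and identically distributed (i.i.d.) vectors, and its limit is the $G$-normal distribution; see Krylov [11] and Song [16] for rates. It has been extended to martingale-like arrays by Zhang [17], to $m$-dependent sequences by Li [12] and Gu and Zhang [5], and to linear processes (see [6] and its references). These extensions require the mean-uncertainty to be absent or negligible. Chen and Epstein [1], Fang, Peng, Shao and Song [3], and Guo and Li [7] allow mean-uncertainty, but they change the statistic, for instance by subtracting conditional means that depend on the unknown probability.

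Huang, Liu, Peng and Qu [9] introduced a mixing condition for sublinear expectations and verified it for dissipative equations driven by $G$-Brownian motion ($G$-SDEs). To state it, we fix some notation.

Let $\mathcal H$ be a linear space of functions on $\Omega$ such that $\phi(Y_1,\dots,Y_k)\in\mathcal H$ whenever $Y_i\in\mathcal H$ and $\phi\in C_{lip}(\mathbb R^k)$. Let $\hat{\mathbb E}:\mathcal H\to\mathbb R$ be a sublinear expectation, that is, a monotone, constant preserving, subadditive and positively homogeneous functional. We do not assume regularity. The Lipschitz constant of $\phi$ is $l_\phi$. For $X_k\in\mathcal H^d$ we write
$$S_{k,n}=X_{k+1}+\dots+X_{k+n},\qquad S_n=S_{0,n},\qquad \bar X_\Lambda=\frac1{|\Lambda|}\sum_{k\in\Lambda}X_k .$$

**Definition 1.1** ([9]). The sequence $\{X_k\}_{k\ge1}$ is *$\alpha$-mixing* if there are $c_X,\alpha>0$ such that
$$\Big|\hat{\mathbb E}[\phi(\bar X_{\Lambda^1},\bar X_{\Lambda^2})]-\hat{\mathbb E}\big[\hat{\mathbb E}[\phi(x,\bar X_{\Lambda^2})]|_{x=\bar X_{\Lambda^1}}\big]\Big|\le c_Xl_\phi e^{-\alpha g}\tag{1.1}$$
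for all $\phi\in C_{lip}(\mathbb R^{2d})$ and all non-empty finite $\Lambda^1,\Lambda^2\subset\mathbb N$ with $g=\min\Lambda^2-\max\Lambda^1\ge0$.

We call the sequence *jointly $\alpha$-mixing* if, for every $j$, (1.1) also holds when $\bar X_{\Lambda^1}$ is replaced by a vector of $j$ averages over subsets of $\Lambda^1$, with a constant depending on $j$.

Put
$$\Gamma_n=\{y\in\mathbb R^d:\langle p,y\rangle\le\hat{\mathbb E}[\langle p,S_n/n\rangle]\text{ for all }p\},\qquad\Gamma_*=\bigcap_{n\ge1}\Gamma_n .$$
For a stationary $\alpha$-mixing sequence with finite second moment, [9, Theorem 1.4] states that $\hat{\mathbb E}[\phi(S_n/n)]\to\max_{\Gamma_*}\phi$. This leaves the following question.

**Question 1.** Does mixing imply a CLT, and what is the limit when $\Gamma_*$ is not a point?

The second part is essential for applications. Even for the $G$-Ornstein–Uhlenbeck process, the square of the process has mean-uncertainty.

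For a non-empty compact convex set $\Sigma$ of positive semidefinite matrices, let $G(A)=\frac12\max_{\sigma\in\Sigma}\operatorname{tr}(A\sigma)$, and let $\mathcal N_\Sigma$ be the corresponding $G$-normal distribution. For a given $\mu\in\Gamma_*$, set
$$Z_n=\frac{S_n-n\mu}{\sqrt n}.$$
The norms $\|\cdot\|_r$ and the set $\mathcal L(Z_n)$ of possible laws of $Z_n$ are defined in Section 2.1.

**Theorem 1.2.** Let $\{X_k\}$ be stationary and $\alpha$-mixing, with $\|X_1\|_r<\infty$ for some $r>2$. Suppose that $\Gamma_*=\{\mu\}$, as is the case when $X_1$ has no mean-uncertainty. Then $G(A)=\lim_n\frac12\hat{\mathbb E}[\langle AZ_n,Z_n\rangle]$ exists for every symmetric matrix $A$. For the corresponding set $\Sigma$, there are $C,c>0$ such that
$$\big|\hat{\mathbb E}[\phi(Z_n)]-\mathcal N_\Sigma[\phi]\big|\le Cl_\phi n^{-c}\qquad\text{for all }\phi\in C_{lip}(\mathbb R^d),\ n\ge1.\tag{1.2}$$

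Suppose moreover that the sequence is jointly $\alpha$-mixing. Then the polygonal process with $W_n(k/n)=(S_k-k\mu)/\sqrt n$ converges to $G$-Brownian motion, in the sense that the sublinear expectations of all Lipschitz functionals on $C([0,1];\mathbb R^d)$ converge.

To treat mean-uncertainty, we also require the conditional means to forget the past.

**Definition 1.3.** The sequence satisfies *condition* $(C_r)$ if the following holds. There are subspaces $\mathcal H_0\subset\mathcal H_1\subset\dots\subset\mathcal H$, stable under Lipschitz maps and with $X_k\in\mathcal H_k^d$, and maps $\hat{\mathbb E}_k:\mathcal H\to\mathcal H_k$. For $Z\in\mathcal H$ and $Y\in\mathcal H_k$, these maps satisfy the usual rules
$$\hat{\mathbb E}[\hat{\mathbb E}_kZ]=\hat{\mathbb E}[Z],\qquad\hat{\mathbb E}_k[\hat{\mathbb E}_{k+1}Z]=\hat{\mathbb E}_k[Z],\qquad\hat{\mathbb E}_k[Y+Z]=Y+\hat{\mathbb E}_k[Z].$$
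If $Y\ge0$ is bounded, then $YZ\in\mathcal H$ and $\hat{\mathbb E}_k[YZ]=Y\hat{\mathbb E}_k[Z]$. Finally, for some $C>0$ and all $k\ge0$, $n\ge1$, $p\in\mathbb R^d$,
$$\big\|\hat{\mathbb E}_k[\langle p,S_{k,n}\rangle]-\hat{\mathbb E}[\langle p,S_n\rangle]\big\|_r\le C|p|(\log2n)^C.\tag{1.3}$$

Inequality (1.3) is a nonlinear version of Gordin's condition [4].

The *tangent cone* of $\Gamma_*$ at $\mu$ is the closure $K$ of $\{t(y-\mu):t\ge0,\ y\in\Gamma_*\}$. We call $\mu$ a *vertex* if $K$ contains no line. Write
$$\phi^K(x)=\sup_{v\in K}\phi(x+v).$$

**Theorem 1.4.** Let $\{X_k\}$ be stationary and $\alpha$-mixing, with $\|X_1\|_r<\infty$ and $(C_r)$ for some $r>2$. Let $\mu$ be a vertex of $\Gamma_*$. Then there is a non-empty compact convex set $\Sigma$ of positive semidefinite matrices such that
$$\lim_{n\to\infty}\hat{\mathbb E}\Big[\phi\Big(\frac{S_n-n\mu}{\sqrt n}\Big)\Big]=\mathcal N_\Sigma[\phi^K].\tag{1.4}$$
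Here $\phi$ is any bounded Lipschitz function; if $d\ge2$ and $K\ne\{0\}$, we require that it has a limit at infinity.

Moreover, $\sigma\in\Sigma$ if and only if some sequence $\nu_n\in\mathcal L(Z_n)$ converges weakly to the classical normal law $N(0,\sigma)$.

**Remark 1.5.** (i) If $d=1$, both endpoints of $\Gamma_*$ are vertices. At the upper endpoint, the limit in (1.4) equals $\mathcal N_\Sigma[\phi]$ for every bounded increasing Lipschitz $\phi$. Thus worst-case upper deviations are asymptotically $G$-normal, with a deterministic centering.

(ii) At a general boundary point $\mu$, let $\Pi$ be the orthogonal projection onto the span of the normal cone. Then $\Pi\mu$ is a vertex of $\Pi\Gamma_*$, so the theorem gives the joint limit of all normal components. We do not treat the tangential components.

(iii) The restriction on $\phi$ for $d\ge2$ cannot be omitted. Take an i.i.d. sequence whose laws are the mixtures of $\delta_0$ and the uniform law on $\{(\pm1,-1)\}$. At $\mu=0$ we have $\Sigma=\{0\}$, and (1.4) fails for $\phi(x)=|x_1|\wedge1$.

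Condition $(C_r)$ cannot be omitted either, however fast the mixing is.

**Theorem 1.6.** On a regular sublinear expectation space, there is a stationary $1$-dependent sequence with values in $\{-1,0,1\}$ and $\Gamma_*=[-1,0]$, for which (1.4) at $\mu=0$ holds for no $\Sigma$, even along a subsequence.

We now apply these results to $G$-SDEs. Let $B$ be a two-sided $G_0$-Brownian motion, and consider the equation in $\mathbb R^{d_0}$
$$dY_t=b(Y_t)\,dt+\sum_{i,j}h_{ij}(Y_t)\,d\langle B^i,B^j\rangle_t+\varsigma(Y_t)\,dB_t.\tag{1.5}$$

**Assumption 1.7** (as in [9]). The functions $b$, $h_{ij}=h_{ji}$ and $\varsigma$ are locally Lipschitz, $b$ and $h_{ij}$ grow polynomially, and $\varsigma$ is bounded. For some $\alpha_0>0$ and all $x,y$,
$$\langle x-y,b(x)-b(y)\rangle+G_0\Big((\varsigma(x)-\varsigma(y))^\top(\varsigma(x)-\varsigma(y))+2[\langle x-y,h_{ij}(x)-h_{ij}(y)\rangle]_{i,j}\Big)\le-\alpha_0|x-y|^2 .$$

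Let $\bar Y$ be the stationary solution of (1.5), and let $Y^{s,x}$ be the solution started from $x$ at time $s$.

**Theorem 1.8.** Suppose Assumption 1.7 holds. Let $F:\mathbb R^{d_0}\to\mathbb R^d$ satisfy $|F(x)-F(y)|\le C(1+|x|+|y|)^C|x-y|$. Then $X_k=\int_{k-1}^kF(\bar Y_u)\,du$ is stationary, jointly $\alpha$-mixing for some $\alpha>0$, and satisfies $\|X_1\|_3<\infty$ and $(C_3)$. At every vertex $\mu$ of $\Gamma_*$, for every $x$ and every $\phi$ as in Theorem 1.4,
$$\lim_{t\to\infty}\hat{\mathbb E}\Big[\phi\Big(\frac1{\sqrt t}\int_0^t\big(F(Y^{0,x}_u)-\mu\big)\,du\Big)\Big]=\mathcal N_\Sigma[\phi^K].$$

The main difficulty is to show that a limit exists. With mean-uncertainty, $\hat{\mathbb E}[|Z_n|^2]$ is of order $n$, so second moments do not identify $\Sigma$. We instead compare $Z_n$ with sums of independent blocks of length $L$, where $n$ is a small power larger than $L$. The more blocks there are, the smaller the drift that each block can afford, and the fewer covariances are available. This makes $\hat{\mathbb E}[\psi(Z_n)]$ almost decreasing across scales for monotone $\psi$, with summable errors.

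Several of our tools are classical. The blocks are Bernstein's, and are also used in [9]. The dyadic moment bound follows Ibragimov [10]. The supermartingale decomposition is in the spirit of Gordin [4] and of Mandl's work on controlled chains [13]. The comparison by mollification is due to Krylov; see [11].

Section 2 collects preliminaries. Section 3 derives a tail condition from each of our two sets of hypotheses, and Section 4 proves the CLT under that condition. Section 5 completes the proofs of Theorems 1.2, 1.4 and 1.6. Section 6 contains the application to $G$-SDEs.

## 2 Preliminaries

### 2.1 Laws

For $Y\in\mathcal H^k$, define
$$\|Y\|_q^q=\sup\{\hat{\mathbb E}[\phi(Y)]:\phi\in C_{lip}(\mathbb R^k),\ \phi\le|\cdot|^q\}.$$
Suppose this is finite for some $q>1$, so that $\hat{\mathbb E}[(|Y|-u)^+]\to0$ as $u\to\infty$. Let $\mathcal L(Y)$ be the set of Borel probabilities $\nu$ with $\nu[\phi]:=\int\phi\,d\nu\le\hat{\mathbb E}[\phi(Y)]$ for all Lipschitz $\phi$. By the Hahn–Banach and Daniell–Stone theorems [14, Chapter 1], this set is convex and weakly compact, and
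$$\hat{\mathbb E}[\phi(Y)]=\sup_{\nu\in\mathcal L(Y)}\nu[\phi].$$

We use this formula also to define $\hat{\mathbb E}[\phi(Y)]$ for continuous $\phi$ of growth at most $q$. It gives the Hölder and Minkowski inequalities. The means of the laws in $\mathcal L(Y)$ form the compact convex set with support function $p\mapsto\hat{\mathbb E}[\langle p,Y\rangle]$. In particular, $\Gamma_n$ is the set of means of $\mathcal L(S_n/n)$.

### 2.2 Convolution operators and the $G$-normal distribution

Let $\mathcal B$ be the set of $1$-Lipschitz functions from $\mathbb R^d$ to $[0,1]$. For $\psi\in\mathcal B$, let $\psi_\kappa$ be its convolution with a standard mollifier supported in the ball of radius $\kappa$. Then
$$|\psi_\kappa-\psi|\le\kappa,\qquad|\nabla\psi_\kappa|\le1,\qquad|\nabla^2\psi_\kappa|\le C\kappa^{-1},\qquad|\nabla^3\psi_\kappa|\le C\kappa^{-2}.$$

A *convolution operator* has the form $Q\psi(x)=\sup_{\nu\in\mathcal M}\nu[\psi(x+\cdot)]$ for a family $\mathcal M$ of probabilities. It preserves $\mathcal B$ and does not increase Lipschitz constants or uniform distances. By Fubini's theorem,
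$$Q(\psi_\kappa)\le(Q\psi)_\kappa.\tag{2.1}$$

**Lemma 2.1.** Let $Q,Q'$ be convolution operators with $Q'(\psi_\kappa)\le Q(\psi_\kappa)+\epsilon$ for all $\psi\in\mathcal B$. Then $(Q')^m\psi\le Q^m\psi+m\epsilon+2\kappa$ for all $\psi\in\mathcal B$.

*Proof.* By (2.1), the functions $v_j=(Q^j\psi)_\kappa$ satisfy $Q'v_j\le v_{j+1}+\epsilon$. Iterate this inequality. ∎

We use the following standard facts [2, 14]. Write $|\Sigma|=\max_{\sigma\in\Sigma}\operatorname{tr}\sigma$.

- The operators $P_t\psi(x)=\mathcal N_\Sigma[\psi(x+\sqrt t\,\cdot)]$ form a semigroup of convolution operators.
- $\mathcal N_\Sigma$ vanishes on linear functions, and $\mathcal N_\Sigma[\frac12\langle A\cdot,\cdot\rangle]=G(A)$.
- $\mathcal N_\Sigma[|\cdot|^k]\le C_k|\Sigma|^{k/2}$ for every $k\ge1$.
- $N(0,\sigma)[\psi]\le\mathcal N_\Sigma[\psi]$ for $\sigma\in\Sigma$.

By Taylor's formula, for $\psi\in\mathcal B$,
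$$\big|P_h(\psi_\kappa)-\psi_\kappa-hG(\nabla^2\psi_\kappa)\big|\le C|\Sigma|^{3/2}\kappa^{-2}h^{3/2}.\tag{2.2}$$
Applying Lemma 2.1 with $h=1/m\to0$ gives
$$|\mathcal N_\Sigma[\psi]-\mathcal N_{\Sigma'}[\psi]|\le2\kappa+C\kappa^{-1}d_H(\Sigma,\Sigma').$$
Hence $\mathcal N_\Sigma[\psi]$ is continuous in $\Sigma$ for the Hausdorff distance $d_H$, uniformly in $\psi\in\mathcal B$.

### 2.3 Blocks

From here to the end of Section 4, $\{X_k\}$ is stationary and $\alpha$-mixing, and $\|X_1\|_r<\infty$ for some $r>2$. Let $\mathcal T_n\phi(x)=\hat{\mathbb E}[\phi(x+S_n)]$. For $a,b\le n$ and $g\ge0$, (1.1) and stationarity give
$$\big|\hat{\mathbb E}[\phi(x+S_a+S_{a+g,b})]-\mathcal T_a\mathcal T_b\phi(x)\big|\le Cl_\phi ne^{-\alpha g}.\tag{2.3}$$
Since $S_{a,b}-S_{a+g,b}=S_{a,g}-S_{a+b,g}$, we also have
$$\|S_{a+b}-S_a-S_{a+g,b}\|_r\le2g\|X_1\|_r.\tag{2.4}$$

**Lemma 2.2.** The set $\Gamma_*$ is non-empty. Let $h_*$ be its support function. Then:

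(i) $|\mathcal T_{a+b}\phi-\mathcal T_a\mathcal T_b\phi|\le Cl_\phi\log(a+b)$ for $a,b\ge1$;

(ii) $0\le\hat{\mathbb E}[\langle p,S_n\rangle]-nh_*(p)\le C|p|\log2n$;

(iii) $\mathcal T_n\phi(x)\ge\phi(x+ny)-Cl_\phi n^{3/4}$ for every $y\in\Gamma_*$.

*Proof.* For (i), take $g=\lceil\alpha^{-1}\log(a+b)\rceil$ in (2.3) and (2.4).

The sequence $e_n(p)=\hat{\mathbb E}[\langle p,S_n\rangle]$ is subadditive, so $e_n(p)/n$ converges to its infimum. The limit is a finite sublinear function of $p$, and is therefore the support function of the non-empty set $\bigcap_n\Gamma_n$. By (i), $|e_{2n}(p)-2e_n(p)|\le C|p|\log2n$. Summing along $n,2n,4n,\dots$ gives (ii).

For (iii), put $k=\lfloor\sqrt n\rfloor$. By (i), $\mathcal T_n\phi\ge\mathcal T_k^k\phi-Cl_\phi k\log2n$. Choose a law in $\mathcal L(S_k)$ with mean $ky$, and let $Y_1,\dots,Y_k$ be classical independent variables with this law. Then $\mathcal T_k^k\phi(x)\ge E[\phi(x+\sum Y_i)]$, and $E|\sum Y_i-k^2y|\le k^{3/2}\|X_1\|_2$. ∎

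## 3 A tail condition

In this section we isolate the one estimate needed for the CLT, and we verify it in our two settings.

After centering, we may assume that the vertex is $\mu=0$. The polar cone
$$K^\circ=\{p:\langle p,v\rangle\le0\text{ for all }v\in K\}$$
has non-empty interior, and $h_*=0$ on it. The symbol $D_n$ denotes a quantity $C(\log2n)^C$, where $C$ may change from line to line.

**Condition (T).** There is $q\in(2,3]$ such that, for all $n\ge1$, $u\ne0$ and $p\in K^\circ$ with $|p|\le1$,
$$\hat{\mathbb E}[\langle p,Z_n\rangle\vee u]\le u^++D_n\big(n^{-1/2}+|u|^{1-q}\big).$$

For $u>0$ this controls the upper tail. For $u<0$ it says that a positive drift cannot be hidden by rare large losses. We shall use the elementary inequality
$$y\vee u\le u^++y\mathbf 1_{\{u<0\}}+|y|^q|u|^{1-q}.\tag{3.1}$$

**Proposition 3.1.** If $\Gamma_*=\{0\}$ and $2<q<r\wedge3$, then $\|S_n\|_q\le C\sqrt n$ and (T) holds.

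*Proof.* Write $v_n=\|S_n\|_2$ and $w_n=\|S_n\|_q$. Let
$$\gamma=\frac r{r-q},\qquad g=\lceil(2\gamma+1)\alpha^{-1}\log n\rceil,\qquad Y=S_n+S_{n+g,n}.$$
For $\theta\in\{2,q\}$, put $\phi(z)=(|z|\wedge n^\gamma)^\theta$. Then $l_\phi\le3n^{2\gamma}$ and $|z|^\theta\le\phi(z)+n^{-r}|z|^r$. Since $\|Y\|_r\le Cn$, (2.3) gives
$$\|Y\|_\theta^\theta\le\mathcal T_n\mathcal T_n\phi(0)+C.$$

By Lemma 2.2(ii), all laws of $S_n$ have mean of size at most $C\log2n$. Expanding the square, we obtain
$$\|Y\|_2^2\le2v_n^2+Cv_n\log2n+C.$$
For $\theta=q$, use $|x+y|^q\le|x|^q+|y|^q+C(|x|^{q-1}|y|+|x||y|^{q-1})$ and $q-1\le2$ to obtain
$$\|Y\|_q^q\le2w_n^q+Cv_n^q+C.$$
Together with (2.4), these bounds give
$$v_{2n}\le\sqrt2\,v_n+C\log2n,\qquad w_{2n}\le2^{1/q}w_n+Cv_n+C\log2n.$$

The first inequality yields $v_{2^j}\le C2^{j/2}$. The second then yields $w_{2^j}\le C2^{j/2}$, because $2^{1/q}<\sqrt2$. Binary expansion and Minkowski's inequality extend the bound to all $n$. Condition (T) follows from (3.1) and Lemma 2.2(ii). ∎

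**Proposition 3.2.** Condition $(C_r)$ implies (T) with $q=r\wedge3$.

*Proof.* Fix $n$ and $p\in K^\circ$ with $|p|\le1$. For $0\le k\le n$, set
$$V_k=\hat{\mathbb E}_k[\langle p,S_n\rangle]=\langle p,S_k\rangle+\hat{\mathbb E}_k[\langle p,S_{k,n-k}\rangle].$$
Since $h_*(p)=0$, (1.3) and Lemma 2.2(ii) give $\|V_0\|_q\le D_n$ and $\|V_{k+1}-V_k\|_q\le D_n$.

Let $W\ge0$ be a bounded Lipschitz function of $(V_0,\dots,V_k)$. Then
$$\hat{\mathbb E}[W(V_{k+1}-V_k)]=\hat{\mathbb E}\big[W(\hat{\mathbb E}_k[V_{k+1}]-V_k)\big]=0.$$
Truncating the increment makes this product a Lipschitz function of $(V_0,\dots,V_n)$, and the moment bound lets us remove the truncation. Hence, under every $\nu\in\mathcal L(V_0,\dots,V_n)$, the coordinates form a supermartingale in their own filtration.

Doob's decomposition gives $V_n\le V_0+M_n$, where $M$ is a $\nu$-martingale with $M_0=0$ and increments bounded by $D_n$ in $L^q(\nu)$. By Burkholder's inequality, $\nu[|M_n|^q]\le D_nn^{q/2}$. Since $V_n=\langle p,S_n\rangle$, (3.1) now gives
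$$\nu\Big[\frac{V_n}{\sqrt n}\vee u\Big]\le\frac{\nu[|V_0|]}{\sqrt n}+\nu\Big[\frac{M_n}{\sqrt n}\vee u\Big]\le u^++D_n(n^{-1/2}+|u|^{1-q}).\qquad∎$$

It is convenient to enlarge $K$ to a polyhedral cone. A pair $(K',p_0)$ is *admissible* if
$$K'=\{v:\langle p,v\rangle\le0\text{ for }p\in\mathcal F\}$$
for a finite set $\mathcal F\subset K^\circ$, and $\langle p_0,v\rangle\le-|v|$ on $K'$. Then $K\subset K'$, and
$$\langle p_0,z\rangle\le-|z|+(1+|p_0|)\operatorname{dist}(z,K')\qquad\text{for all }z.\tag{3.2}$$

The pair is admissible whenever $\mathcal F$ contains the vertices of the cube $p_0+[-1,1]^d$. So a large multiple of any interior point of $K^\circ$ can serve as $p_0$. If $K=\{0\}$, the pair $(\{0\},0)$ is admissible. From now on, constants may depend on the admissible pair.

**Lemma 3.3.** Assume (T). For each $n$ there is $\nu_n^0\in\mathcal L(Z_n)$ with mean zero such that, for all $u>0$,
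$$\hat{\mathbb E}\big[(\operatorname{dist}(Z_n,K')-u)^+\big]+\nu_n^0[(|z|-u)^+]\le D_n(n^{-1/2}+u^{1-q}).$$

*Proof.* Since $K'$ is polyhedral, $\operatorname{dist}(z,K')\le C\max_{p\in\mathcal F}\langle p,z\rangle^+$. The first term is therefore bounded by (T).

A law $\nu_n^0$ with mean zero exists because $0\in\Gamma_n$. For $y=\langle p,z\rangle$ we have
$$(|y|-u)^+=(y-u)^++y\vee(-u)-y.$$
Integrate, use (T), and let $p$ run through a basis of $\mathbb R^d$ consisting of unit vectors of $K^\circ$. ∎

## 4 The central limit theorem under the tail condition

In this section we prove the following general result.

**Theorem 4.1.** Under (T), all conclusions of Theorem 1.4 hold. If $K=\{0\}$, there are also $C,c>0$ such that
$$\sup_{\psi\in\mathcal B}\big|\hat{\mathbb E}[\psi(Z_n)]-\mathcal N_\Sigma[\psi]\big|\le Cn^{-c}.$$

We write $E_n[\psi]=\hat{\mathbb E}[\psi(Z_n)]$ and fix an admissible pair $(K',p_0)$. A function $\psi$ is *$K'$-decreasing* if $\psi(x+v)\le\psi(x)$ for all $v\in K'$. For $R>0$, let $\mathcal B_R$ consist of the $K'$-decreasing functions in $\mathcal B$ that vanish on $\{\langle p_0,x\rangle\le-R\}$.

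### 4.1 Estimates for one block

Let $N=24/(q-2)$ and $\beta=1/(2N+32)$. For a large block length $L$, put $D=D_L$ and
$$\kappa=L^{-\beta},\qquad T=\kappa^{-N},\qquad\tau=\kappa^4T,\qquad\rho=\kappa^{16}/T.$$
Then $L^{-1/2}=\rho$ and $\tau^{1-q}\le\rho$. Moreover $D\kappa^\epsilon\to0$ for every $\epsilon>0$.

For $\nu\in\mathcal L(Z_L)$, define
$$b=\nu[z;|z|\le T],\qquad\sigma=\nu[zz^\top;|z|\le T],\qquad\pi=\nu(|z|>T),\qquad\delta=|b|+T\pi.$$
We call $\nu$ *good* if $T\delta\le\kappa^9$.

**Lemma 4.2.** For large $L$ and every $\nu\in\mathcal L(Z_L)$:

(a) $\langle p,b\rangle\le\kappa^4\delta+D\rho$ for all $p\in K^\circ$ with $|p|\le1$; that is, $\operatorname{dist}(b,K)\le\kappa^4\delta+D\rho$;

(b) $\nu[(\operatorname{dist}(z,K')-\tau)^+]\le D\rho$;

(c) $\operatorname{tr}\sigma\le D(1+T\delta)$.

Moreover, good laws exist. If $K=\{0\}$, every law is good.

*Proof.* Let $y=\langle p,z\rangle$ with $p\in K^\circ$ and $|p|\le1$. We have
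$$y\mathbf 1_{\{|z|\le T\}}\le y\vee(-\tau)+\tau\mathbf 1_{\{|z|>T\}}.$$
So (a) follows from (T) and $\tau\pi\le\kappa^4\delta$. Part (b) is contained in Lemma 3.3.

For $1\le u\le T$,
$$(|y|\wedge T-u)^+\le(y-u)^++y\vee(-u)-y\vee(-T).$$
Also $\nu[y\vee(-T)]\ge\langle p,b\rangle-T\pi\ge-\delta$. Hence the left side has integral at most $D(\rho+u^{1-q})+\delta$. Integrating over $u\in[1,T]$ and using $q>2$, we get $\nu[(|y|\wedge T)^2]\le D(1+T\delta)$. Summing over a basis in $K^\circ$ proves (c).

The law $\nu_L^0$ has mean zero, so by Lemma 3.3 it satisfies
$$\delta\le2\nu_L^0[|z|;|z|>T]\le4\nu_L^0[(|z|-T/2)^+]\le D\rho.$$
It is therefore good. If $K=\{0\}$, then (a) and (b), with $K'=\{0\}$, give $\delta\le D\rho$ for every $\nu$. ∎

Let $\Sigma_L$ be the closed convex hull of the matrices $\sigma$ of good laws, and let $G_L$ be the associated function. By (c), $|\Sigma_L|\le D$. Note that $\Sigma_L$ does not depend on the admissible pair.

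Now let $s=\kappa^{-a}T$ with $3\le a\le15$, so that $T/s\le\kappa^3$ and $s\rho\le\kappa$. Define
$$\Delta_\nu w(x)=s^2\,\nu[w(x+z/s)-w(x)].$$
We also need a barrier that penalizes $\delta$. Put
$$\chi(y)=\log(1+e^{\kappa y}),\qquad f(x)=\chi(\langle p_0,x\rangle),\qquad\lambda(x)=\kappa^{-1}\chi'(\langle p_0,x\rangle)\in(0,1).$$

**Lemma 4.3.** Let $L$ be large, $\psi\in\mathcal B$ and $w=\psi_\kappa$.

(i) If $a\le4$, then $\sup_\nu\Delta_\nu w\ge G_L(\nabla^2w)-D\kappa$.

(ii) Suppose $\psi$ is $K'$-decreasing, and either $a\ge14$ or $K=\{0\}$. Then, for every $\nu$,
$$\Delta_\nu w\le G_L(\nabla^2w)+D\kappa+D\kappa^4s\delta.$$

(iii) For every $\nu$, we have $\Delta_\nu f\le D\kappa^2-\frac18\kappa\lambda s\delta$.

*Proof.* Taylor's formula on $\{|z|\le T\}$ gives
$$\Delta_\nu w=s\langle\nabla w,b\rangle+\tfrac12\operatorname{tr}(\sigma\nabla^2w)+R_1+R_2,$$
where $R_2=s^2\nu[w(x+z/s)-w(x);|z|>T]$ and
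$$|R_1|\le C\kappa^{-2}(T/s)\operatorname{tr}\sigma\le D\kappa(1+T\delta).$$

(i) If $\nu$ is good, then $|R_1|\le D\kappa$, and
$$s|b|+|R_2|\le s|b|+s^2\pi\le(s/T)^2\,T\delta\le\kappa.$$
Take the supremum over good laws.

(ii) Since $T\le\kappa^3s$, we have $|R_1|\le D\kappa+D\kappa^4s\delta$.

The function $w$ is $K'$-decreasing, so $\nabla w\in K^\circ$ and $w(x+z/s)-w(x)\le\operatorname{dist}(z,K')/s$. By Lemma 4.2(a) and (b), both $s\langle\nabla w,b\rangle$ and $R_2$ are at most $\kappa^4s\delta+D\kappa$.

If $\nu$ is good, then $\frac12\operatorname{tr}(\sigma\nabla^2w)\le G_L(\nabla^2w)$. Otherwise $T\delta>\kappa^9$ and $a\ge14$, so
$$\tfrac12\operatorname{tr}(\sigma\nabla^2w)-G_L(\nabla^2w)\le D\kappa^{-1}(1+T\delta)\le D\kappa^{-10}T\delta\le D\kappa^4s\delta.$$

(iii) We have $0\le\chi''\le\kappa\chi'$. So, for large $L$, $\chi'$ changes by a factor at most $2$ on intervals of length $(1+|p_0|)T/s$. The contribution of $\{|z|\le T\}$ to $\Delta_\nu f$ is therefore at most
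$$\kappa\lambda s\langle p_0,b\rangle+C\kappa^2\lambda\operatorname{tr}\sigma\le\kappa\lambda s\big(-|b|+D\kappa^4\delta\big)+D\kappa^2.$$
Here we used (3.2) and Lemma 4.2(a) and (c).

On $\{|z|>T\}$, (3.2) and $\tau=\kappa^4T$ give
$$\langle p_0,z\rangle\le-T/2+C(\operatorname{dist}(z,K')-\tau)^+.$$
The function $\chi$ is increasing and $\kappa$-Lipschitz, and $\chi(y-T/2s)\le\chi(y)-\chi'(y)T/4s$. By Lemma 4.2(b), this region contributes at most $-\frac14\kappa\lambda sT\pi+D\kappa^2$. Add the two bounds. ∎

### 4.2 Comparison at two scales

Write $n=Ls^2$. Then $s=\kappa^{-a}T$ is equivalent to $n=L^{\theta(a)}$, where $\theta(a)=1+2\beta(N+a)$. Put
$$I_L=[L^{\theta(3)},L^{\theta(4)}],\qquad J_L=[L^{\theta(14)},L^{\theta(15)}].$$

**Proposition 4.4.** Fix $R>0$. For all large $L$:

(i) if $n\in I_L$ and $\psi\in\mathcal B$, then $E_n[\psi]\ge\mathcal N_{\Sigma_L}[\psi]-D\kappa$;

(ii) if $n\in J_L$ and $\psi\in\mathcal B_R$, then $E_n[\psi]\le\mathcal N_{\Sigma_L}[\psi]+D\kappa$.

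If $K=\{0\}$, (ii) also holds for $n\in I_L$.

*Proof.* Write $n=mL+\ell$ with $0\le\ell<L$. Put $h=s^{-2}$ and $Q\psi(x)=\hat{\mathbb E}[\psi(x+Z_L/s)]$.

Let $\tilde\psi=\psi(\cdot/\sqrt n)$. By Lemma 2.2(i),
$$\big|E_n[\psi]-\mathcal T_L^m\mathcal T_\ell\tilde\psi(0)\big|\le\frac{Cm\log n}{\sqrt n}\le Ds\rho\le D\kappa.$$
Lemma 3.3 with $u=1$ shows that $\mathcal T_\ell\tilde\psi\ge\tilde\psi-D/s$. It also shows that $\mathcal T_\ell\tilde\psi\le\tilde\psi+D/s$ if $\psi$ is $K'$-decreasing. Thus it suffices to prove (i) and (ii) with $Q^m\psi(0)$ in place of $E_n[\psi]$.

Let $P_t$ be the semigroup of $\Sigma_L$. Since $0\le1-mh\le h$, we have $|P_{mh}\psi-P_1\psi|\le D/s$. Also, the error in (2.2) is at most $Dh\kappa$.

(i) Lemma 4.3(i) and (2.2) give $P_h(\psi_\kappa)\le Q(\psi_\kappa)+Dh\kappa$ for all $\psi\in\mathcal B$. Apply Lemma 2.1.

(ii) Put $u_j=Q^j\psi$ and $w_j=(P_{jh}\psi)_\kappa$. We first bound $u_j$ where the barrier is flat. If $\kappa R\le1$, then $\psi\le4f$. Lemma 4.3(iii) gives $Qf\le f+Dh\kappa^2$, so $u_j\le4f+D\kappa^2$ for $j\le m$. Since $f=-\log(1-\lambda)$, for large $L$ we obtain
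$$u_j\le9\kappa\qquad\text{on }\{\lambda<\kappa\}.\tag{4.1}$$

On $\{\lambda\ge\kappa\}$, add Lemma 4.3(ii) for $w_j$ to $\kappa$ times Lemma 4.3(iii). The coefficient of $s\delta$ is then at most $D\kappa^4-\kappa^3/8<0$. Using (2.2) and $P_hw_j\le w_{j+1}$, which follows from (2.1), we get
$$Q(w_j+\kappa f)\le w_{j+1}+\kappa f+Dh\kappa\qquad\text{on }\{\lambda\ge\kappa\}.\tag{4.2}$$

Now $u_0\le w_0+\kappa$, and $w_j,f\ge0$. Induction with (4.1) and (4.2) therefore shows that
$$u_j\le w_j+\kappa f+9\kappa+jDh\kappa\qquad\text{on }\mathbb R^d,\quad j\le m,$$
with the constant $D$ of (4.2). Take $j=m$ and $x=0$. ∎

### 4.3 Proof of Theorem 4.1

**Step 1: Convergence for monotone test functions.** Fix $R$ and numbers
$$\theta(14)/\theta(3)<A<A'<B'<B<\theta(15)/\theta(3).$$
For large $k$ and $L=\lfloor k^{1/\theta(3)}\rfloor$, we have $k\in I_L$ and $[k^A,k^B]\subset J_L$. By Proposition 4.4, there is $c>0$ such that, for all large $k$ and all $\psi\in\mathcal B_R$,
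$$E_n[\psi]\le E_k[\psi]+k^{-c}\qquad\text{if }k^A\le n\le k^B.$$

Fix a large $k$. For every sufficiently large $n$ there is an integer $j$ such that $\vartheta=(\log n/\log k)^{1/j}$ lies in $[A',B']$. The integers $k_i=\lfloor k^{\vartheta^i}\rfloor$, $0\le i\le j$, run from $k$ to $n$ and satisfy $k_i^A\le k_{i+1}\le k_i^B$. Summing the errors, we obtain
$$\limsup_{n\to\infty}E_n[\psi]\le E_k[\psi]+2k^{-c}\qquad\text{for all }\psi\in\mathcal B_R.\tag{4.3}$$
Hence $\lim_nE_n[\psi]$ exists. Applying Proposition 4.4 once in $I_L$ and once in $J_L$ gives
$$\lim_{L\to\infty}\mathcal N_{\Sigma_L}[\psi]=\lim_{n\to\infty}E_n[\psi]\qquad\text{for }\psi\in\mathcal B_R.\tag{4.4}$$

**Step 2: Convergence of $\Sigma_L$.** Suppose $p_0\ne0$. For $t\ge0$, the function
$$\psi^t(x)=(\langle p_0,x\rangle/|p_0|-t)^+\wedge1$$
belongs to $\mathcal B_1$. In (4.3), choose first $k$ and then $t$ so that the right side is below $1/4$. By (4.4), $N(0,\sigma)[\psi^t]\le1/4$ for all $\sigma\in\Sigma_L$ and all large $L$. This bounds $\langle\sigma p_0,p_0\rangle$. The possible vectors $p_0$ span $\mathbb R^d$, so the sets $\Sigma_L$ are uniformly bounded.

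Next we show that, for compact convex $\Sigma'$ and $\Sigma''$,
$$\mathcal N_{\Sigma'}\le\mathcal N_{\Sigma''}\text{ on }\textstyle\bigcup_R\mathcal B_R\quad\Longrightarrow\quad\Sigma'\subset\Sigma''.\tag{4.5}$$
Let $g$ be bounded and Lipschitz. The function $g+l_g\langle p_0,\cdot\rangle$ is $K'$-decreasing. Its truncation to $[-M,M]$ lies in some $\mathcal B_R$ after an increasing affine change of values. Let $M\to\infty$. Linear terms do not affect $G$-normal expectations, so $\mathcal N_{\Sigma'}[g]\le\mathcal N_{\Sigma''}[g]$. Approximating quadratic functions now gives (4.5).

By (4.4), (4.5) and continuity in $\Sigma$, the bounded family $\{\Sigma_L\}$ has only one Hausdorff limit point. Thus $\Sigma_L\to\Sigma$. Every large $n$ lies in some $I_L$, so we obtain
$$\liminf_{n\to\infty}\inf_{\psi\in\mathcal B}\big(E_n[\psi]-\mathcal N_\Sigma[\psi]\big)\ge0.\tag{4.6}$$
For every admissible pair and every $R$, we also have
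$$E_n[\psi]\to\mathcal N_\Sigma[\psi]\qquad\text{for }\psi\in\mathcal B_R.\tag{4.7}$$

**Step 3: The case $K=\{0\}$.** Use the pair $(\{0\},0)$, for which $\mathcal B_R=\mathcal B$. Then (4.7) is (1.4). Both bounds of Proposition 4.4 hold on $I_L$. Hence, for fixed $1<\vartheta<\theta(4)/\theta(3)$ and large $k$,
$$\sup_{\psi\in\mathcal B}\big|E_{\lfloor k^\vartheta\rfloor}[\psi]-E_k[\psi]\big|\le k^{-c}.$$
Telescoping gives the stated rate.

**Step 4: The upper bound when $K\ne\{0\}$.** We construct uniformly bounded, uniformly Lipschitz functions $\psi_j\ge\phi$ that converge pointwise to $\phi^K$. Each $\psi_j$ will belong, up to an increasing affine change of values, to a class $\mathcal B_R$ of some admissible pair. Then (4.7) gives
$$\limsup_nE_n[\phi]\le\lim_j\mathcal N_\Sigma[\psi_j]=\mathcal N_\Sigma[\phi^K].$$

If $d=1$, then $K$ is a half-line. Take $K'=K$ and $\psi_j=\phi^K\vee(\inf\phi^K+1/j)$.

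If $d\ge2$, we may assume that $\phi$ vanishes at infinity, so that $\phi^K\ge0$. Choose increasing finite sets $\mathcal F_j$ with dense union in $K^\circ$, all containing the vertices of a fixed cube $p_0+[-1,1]^d$. The associated cones $K_j$ decrease to $K$. Put $\psi_j=\phi^{K_j}\vee(1/j)$.

This function is $K_j$-decreasing. Since $\langle p_0,v\rangle\le0$ on $K_j$, it equals $1/j$ on a half-space $\{\langle p_0,x\rangle\le-R\}$. Finally, $\psi_j\to\phi^K$ pointwise. Indeed, if $v_j\in K_j$ and $\phi(x+v_j)$ is bounded below by a positive number, then the $v_j$ are bounded and their cluster points lie in $K$.

**Step 5: The lower bound.** Fix $t>0$, and put
$$\phi^t(x)=\max_{y\in\Gamma_*}\phi(x+ty),\qquad\ell=\lfloor t\sqrt n\rfloor.$$
Apply Lemma 2.2(i) to split off the last $\ell$ terms, and Lemma 2.2(iii) to those terms. This gives
$$E_n[\phi]\ge\hat{\mathbb E}\big[\phi^t(S_{n-\ell}/\sqrt n)\big]-o(1).$$
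Since $\ell/n\to0$, the uniform bound (4.6) yields $\liminf_nE_n[\phi]\ge\mathcal N_\Sigma[\phi^t]$. As $t\to\infty$, $\phi^t$ increases to $\phi^K$ locally uniformly. This proves (1.4).

**Step 6: Description of $\Sigma$.** Suppose that $\nu_n\in\mathcal L(Z_n)$ converges to $N(0,\sigma)$. Then (4.7) and (4.5), with $\Sigma'=\{\sigma\}$, give $\sigma\in\Sigma$.

Conversely, let $\sigma\in\Sigma$. By the minimax theorem and (4.6),
$$\min_{\nu\in\mathcal L(Z_n)}\sup_{\psi\in\mathcal B}\big(N(0,\sigma)[\psi]-\nu[\psi]\big)=\sup_{\psi\in\mathcal B}\big(N(0,\sigma)[\psi]-E_n[\psi]\big)\longrightarrow0.$$
The class $\mathcal B$ is invariant under $\psi\mapsto1-\psi$, so the minimizers converge weakly to $N(0,\sigma)$. ∎

## 5 Proofs of the main theorems and a counterexample

### 5.1 Proofs of Theorems 1.2 and 1.4

Theorem 1.4 follows from Proposition 3.2 and Theorem 4.1.

*Proof of Theorem 1.2.* Assume $\mu=0$. Proposition 3.1 and Theorem 4.1 give a polynomial rate on $\mathcal B$, and $\sup_n\|Z_n\|_q<\infty$ for some $q>2$.

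Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$, and truncate it to $[-M,M]$, where $M\ge1$. The total error is at most $C(Mn^{-c}+M^{-1})$. Taking $M=n^{c/2}$ proves (1.2), with a smaller $c$. The moment bound also extends the convergence to quadratic functions, which identifies $G$.

Now suppose the sequence is jointly $\alpha$-mixing. Splitting each partial sum into dyadic blocks gives
$$\Big\|\max_{k\le2^j}|S_k|\Big\|_q\le C\sum_{i=0}^j2^{(j-i)/q}2^{i/2}\le C2^{j/2}.$$
Let $W_n^j$ be the polygonal path taking the values $S_{\lfloor in/j\rfloor}/\sqrt n$ at the times $i/j$. For $n\ge j$, the maximal inequality yields
$$\big\|\sup_t|W_n(t)-W_n^j(t)|\big\|_q\le Cj^{1/q-1/2}.$$
The same bound holds for $G$-Brownian motion and its interpolation at these times. It therefore suffices to treat Lipschitz functions of the $j$ increments of $W_n^j$.

By joint mixing and (2.4), the last increment may be made independent of the others at a cost $O(n^{-1/2}\log n)$. By (1.2), which is uniform in the test function, it may then be replaced by a $G$-normal increment at a cost $o(1)$. Repeating this $j$ times completes the proof. ∎

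### 5.2 Failure without conditional mixing

*Proof of Theorem 1.6.* Let $\Omega=\{-1,0,1\}^{\mathbb N}$, with coordinates $X_k$ and natural filtration $\{\mathcal F_k\}$. Let $\mathcal P$ be the set of probabilities $P$ such that
$$E_P[S_{k,n}\mid\mathcal F_k]\le1\qquad\text{for all }k\ge0,\ n\ge1.$$
Put $\hat{\mathbb E}=\sup_{P\in\mathcal P}E_P$ on $C(\Omega)$. This expectation is regular by Dini's theorem.

The set $\mathcal P$ has two properties, for every $k\ge0$.

1. Under any $P\in\mathcal P$, the conditional law of $(X_{k+2},X_{k+3},\dots)$ given $\mathcal F_k$ belongs to $\mathcal P$. This follows from the tower property.
2. Draw $x=(X_1,\dots,X_k)$ from some $P\in\mathcal P$, set $X_{k+1}=-1$, and continue with any $Q_x\in\mathcal P$. The resulting law belongs to $\mathcal P$, because a sum that crosses time $k+1$ has conditional mean at most $1-1+1$.

With $k=0$, these properties give stationarity. For general $k$, they show that $(X_{k+2},\dots,X_n)$ is independent from $(X_1,\dots,X_k)$. The sequence is thus $1$-dependent and, being bounded, $\alpha$-mixing. We have $\hat{\mathbb E}[S_n]\le1$, and the point masses at the constant sequences $0$ and $-1$ belong to $\mathcal P$. Hence $\Gamma_*=[-1,0]$.

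Now concatenate classical i.i.d. words of length $\ell$. Each word equals $(-1,\dots,-1)$ with probability $1/(\ell+1)$, and $(1,0,\dots,0)$ otherwise. A whole word has mean $0$, and an initial segment has mean at most $1$. All letters after the first are non-positive. So this law belongs to $\mathcal P$.

Take $\ell=\lfloor a\sqrt n\rfloor$ for a fixed $a>0$. Under these laws,
$$S_n/\sqrt n\Longrightarrow W_a=a^{-1}-a\,\mathsf N,$$
where $\mathsf N$ is Poisson with mean $a^{-2}$. Note that $E[W_a]=0$.

Suppose that (1.4) holds along a subsequence. Apply it to the increasing functions $(x\vee(-a/2))\wedge M$, and let $M\to\infty$. By (3.1) with $q=3$,
$$E[W_a\vee(-a/2)]\le\mathcal N_\Sigma[x\vee(-a/2)]\le Ca^{-2}.$$
On the other hand, the event $\{\mathsf N=1\}$ shows that
$$E[W_a\vee(-a/2)]=E[(-a/2-W_a)^+]\ge\Big(\frac a2-\frac1a\Big)a^{-2}e^{-a^{-2}}.$$
These bounds contradict each other for large $a$. ∎

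## 6 Applications to $G$-SDEs

In this section we verify our hypotheses for (1.5) and compute the limit in an example.

We work on $\mathcal H=L^1_{G_0}(\Omega)$, with the conditional $G_0$-expectations $\hat{\mathbb E}_k$. They obey the rules in Definition 1.3 and are contractions for $\|\cdot\|_3$. They also satisfy $\hat{\mathbb E}_k[Z]=\hat{\mathbb E}[Z]$ when $Z$ depends only on the increments of $B$ after time $k$ [14, Chapter 3].

We use the following facts from [9, Lemma 6.5, Theorem 6.7 and its proof]; see also [8]. Under Assumption 1.7 there is an adapted stationary solution $\bar Y$, which is continuous in time for $\|\cdot\|_4$. For all $x$ and $p\ge2$,
$$\sup_{t\ge s}\big(\|Y_t^{s,x}\|_p+\|\bar Y_t\|_p\big)<\infty,\qquad\|Y_t^{s,x}-\bar Y_t\|_2\le C_xe^{-\alpha_0(t-s)}.$$

*Proof of Theorem 1.8.* By these bounds and Hölder's inequality, there is $\alpha>0$ such that
$$\|F(Y_t^{s,x})-F(\bar Y_t)\|_3\le C_xe^{-\alpha(t-s)}.\tag{6.1}$$
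The sequence $\{X_k\}$ has finite third moment, and it is stationary by approximation with Riemann sums.

For $j>k$, put $X_j^k=\int_{j-1}^jF(Y_u^{k,0})\,du$. These variables depend only on the increments of $B$ after time $k$, and
$$\|X_j-X_j^k\|_3\le Ce^{-\alpha(j-k)}.\tag{6.2}$$

In (1.1), or in its joint version, let $k=\max\Lambda^1$. If $g\ge1$, replace $X_j$ by $X_j^k$ for $j\in\Lambda^2$. Each of the two terms changes by at most $Cl_\phi e^{-\alpha g}$, and afterwards they are equal by independence. If $g=0$, their difference is at most $2l_\phi\hat{\mathbb E}[|X_1|]$. This proves joint $\alpha$-mixing.

Summing (6.2) gives $\|S_{k,n}-\sum_{j=k+1}^{k+n}X_j^k\|_3\le C$. Since $\hat{\mathbb E}_k$ and $\hat{\mathbb E}$ agree on linear functions of the second sum, the left side of (1.3) is at most $C|p|$. Thus $(C_3)$ holds, and Theorem 1.4 applies.

Finally, by (6.1), $\hat{\mathbb E}\big[|\int_0^tF(Y_u^{0,x})\,du-S_{\lfloor t\rfloor}|\big]$ is bounded in $t$. Replacing $\sqrt t$ by $\sqrt{\lfloor t\rfloor}$ costs $O(t^{-1/2})$. The stated limit follows. ∎

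**Example 6.1.** Consider the $G$-Ornstein–Uhlenbeck equation $dY_t=-Y_t\,dt+dB_t$, with variance interval $[\underline\sigma^2,\overline\sigma^2]$ and $\underline\sigma<\overline\sigma$.

For $F(y)=y$ we have $S_n=B_n+\bar Y_0-\bar Y_n$. Hence $\Gamma_*=\{0\}$ and $\Sigma=[\underline\sigma^2,\overline\sigma^2]$.

For $F(y)=y^2$, Itô's formula gives
$$S_n=M_n+\tfrac12\langle B\rangle_n+\tfrac12(\bar Y_0^2-\bar Y_n^2),\qquad M_n=\int_0^n\bar Y_u\,dB_u.$$
So $\Gamma_*=[\underline\sigma^2/2,\overline\sigma^2/2]$. Take $\mu=\overline\sigma^2/2$, and let $A_t=\overline\sigma^2t-\langle B\rangle_t$, which is non-decreasing.

Let $\sigma\in\Sigma$. By Theorem 1.4, there are probabilities $P_n$ dominated by $\hat{\mathbb E}$ under which $Z_n\Rightarrow N(0,\sigma)$. Since $M_n/\sqrt n$ is bounded in $L^2$, the variables $A_n/\sqrt n$ are tight under $P_n$. Using $dA_u\le\overline\sigma^2du$ and the Cauchy–Schwarz inequality, we get
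$$\frac{\langle M\rangle_n}n=\frac{\overline\sigma^2S_n}n-\frac1n\int_0^n\bar Y_u^2\,dA_u\longrightarrow\frac{\overline\sigma^4}2\quad\text{in probability}.$$
The martingale CLT gives $M_n/\sqrt n\Rightarrow N(0,\overline\sigma^4/2)$. Both normal limits have mean zero and $A_n\ge0$, so $A_n/\sqrt n\to0$ in probability. Hence $\Sigma=\{\overline\sigma^4/2\}$.

For every bounded Lipschitz $\phi$, we conclude that
$$\lim_{t\to\infty}\hat{\mathbb E}\Big[\phi\Big(\frac1{\sqrt t}\int_0^t\Big((Y_u^{0,x})^2-\frac{\overline\sigma^2}2\Big)du\Big)\Big]=E\Big[\sup_{y\le\zeta}\phi(y)\Big],\qquad\zeta\sim N(0,\overline\sigma^4/2).$$
Here the normal variable in the limit is classical, because staying near the upper mean forces the volatility to be maximal.
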